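\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Sections of convex bodies through their curvature centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq i\leq k<n$ be integers. We ask for a point of a convex body $K\subset\R^n$ such that every $k$-dimensional section through it is comparable, in the $i$th intrinsic volume $V_i$, to the largest parallel section. For the centroid, the exact constant is known to be $\big(\frac{i+1}{n+1}\big)^i$. We show that hyperplane sections admit an absolute constant: if the centroid of the $i$th curvature measure of $K$ is at the origin, then
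\begin{align*}
V_i(K\cap\xi^\perp)\geq e^{-4/3}\max_{x\in K}V_i\big(K\cap(\xi^\perp+x)\big)
\qquad\mbox{for all }\xi\in S^{n-1}.
\end{align*}
No choice of point allows $e^{-4/3}=0.263\ldots$ to be replaced by $0.305$. In codimension $m$, the constant for the best point has order $n^{-\min\{i,m-1\}}$ for each fixed $i$. When $m>i$ we find it exactly, and the centroid is optimal. The main tool is a monotonicity theorem comparing a section with the cap that it cuts off.
\end{abstract}

\maketitle

\section{Introduction}

By a convex body we mean a compact convex set $K\subset\R^n$ with interior points, and we write $g(K)$ for its centroid. Sections through the centroid are never much smaller than parallel ones. Namely, if $g(K)$ is the origin and $E$ belongs to the Grassmannian $G(n,k)$, then
\begin{align}\label{Fradelizi}
\vol_k(K\cap E)\geq\left(\frac{k+1}{n+1}\right)^k\max_{x\in K}\vol_k\big(K\cap(E+x)\big).
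\end{align}
This is due to Makai and Martini \cite{MM} for $k=1$ and $k=n-1$, and to Fradelizi \cite{F} in general. An important feature of (\ref{Fradelizi}) is that the constant for hyperplanes exceeds $e^{-1}$ in every dimension.

Using Gr\"unbaum's inequality for sections \cite{MSZ}, Stephen and Yaskin \cite{SY} extended (\ref{Fradelizi}) to the intrinsic volumes. Under the same assumptions, and for $1\leq i\leq k<n$, they proved the exact inequality
\begin{align}\label{SY}
V_i(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}V_i\big(K\cap(E+x)\big).
\end{align}
They pointed out that (\ref{SY}) gives the dimension-free constant $e^{-2}$ for the surface area of hyperplane sections. However, the constant in (\ref{SY}) tends to zero as soon as $n-i\to\infty$. Even for hyperplanes, it equals $2/(n+1)$ when $i=1$, and it is exponentially small when $i$ is near $n/2$. Other extensions of (\ref{Fradelizi}), which concern volume, can be found in \cite{AMMY} and \cite{LY}.

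The purpose of this paper is to decide whether this loss is unavoidable or is caused by the choice of the centroid. We therefore study the constant for the best point,
\begin{align*}
c(n,k,i):=\inf_K\ \sup_{p\in K}\ \inf_{E\in G(n,k)}\
\frac{V_i\big(K\cap(E+p)\big)}{\max_{x\in K}V_i\big(K\cap(E+x)\big)},
\end{align*}
where $K$ runs over the convex bodies in $\R^n$.

The intrinsic volume $V_i(K)$ is the total mass of the curvature measure $\Phi_i(K,\cdot)$; see Section 2. The corresponding curvature centroid is the classical point
\begin{align*}
g_i(K):=\frac{1}{V_i(K)}\int_K x\,\Phi_i(K,dx)\in K;
\end{align*}
see Section 5.4 of \cite{S}, where the indexing is reversed. Thus $g_n(K)=g(K)$, and $g_{n-1}(K)$ is the centre of mass of the boundary of $K$, which was recently compared with $g(K)$ in \cite{MRTY}. Our first result is that, for hyperplanes, passing to $g_i(K)$ removes the dependence on both $n$ and $i$.

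\begin{thm}\label{Thm1}
Let $1\leq i<n$, and let $K\subset\R^n$ be a convex body with $g_i(K)$ at the origin. Then, for every $\xi\in S^{n-1}$,
\begin{align}\label{main1}
V_i(K\cap\xi^\perp)\geq\left(\frac{i}{i+1}\right)^{\frac{4i^2}{3i+1}}
\max_{x\in K}V_i\big(K\cap(\xi^\perp+x)\big).
\end{align}
In particular, $c(n,n-1,i)\geq e^{-4/3}$ for all $n$ and $i$. On the other hand,
\begin{align}\label{upper1}
c(n,n-1,1)\leq\frac{n}{2n-1}\qquad\mbox{and}\qquad
\limsup_{i\to\infty}\,c(2i+1,2i,i)<0.305 .
\end{align}
\end{thm}

\begin{rem*}
For $i=1$, the constant in (\ref{main1}) is $1/2$, and (\ref{upper1}) shows that no point gives a larger constant in all dimensions. The best constant valid for all $n$ and $i$ lies between $0.263$ and $0.305$. We have not determined it, but it is strictly smaller than the constant $e^{-1}$ for volume.
\end{rem*}

Each further codimension costs a factor of order $n$, until the exponent in (\ref{SY}) is reached.

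\begin{thm}\label{Thm2}
Let $1\leq i\leq k\leq n-2$. Put $m=n-k$ and $r=\min\{i,m-1\}$. Then
\begin{align}\label{main2}
\frac{1}{11}\left(\frac{1}{9i^3(n+1)}\right)^r\leq c(n,k,i)\leq\left(\frac{r+1}{n-i+r+1}\right)^r .
\end{align}
The lower bound is achieved, for all $k$ at once, by the point $\frac{i}{i+1}g_i(K)+\frac{1}{i+1}g(K)$. If $m>i$, then
\begin{align}\label{exact}
c(n,k,i)=\left(\frac{i+1}{n+1}\right)^i .
\end{align}
\end{thm}

\begin{rem*}
For fixed $i$, Theorems \ref{Thm1} and \ref{Thm2} show that $c(n,n-m,i)$ has order $n^{-\min\{i,m-1\}}$ in every codimension $m$. For fixed $m$, the lower bound is polynomial in $n$ for all $i$, whereas (\ref{SY}) can be exponentially small. We do not claim that the factor $i^3$ is optimal.

These results also say exactly when a dimension-free inequality is possible. If $m\geq2$, the upper bound in (\ref{main2}) is at most $\min\{2^{-r},(r+1)/(n-i)\}$, and the constant in (\ref{SY}) is at least $e^{-(n-i)}$. So $c(n,k,i)$ is bounded away from zero on a family of triples if and only if $n-i$ is bounded on those triples for which $k\leq n-2$.
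\end{rem*}

For volume, the section function is the derivative of the cap volume, up to sign, and this is what connects (\ref{Fradelizi}) with Gr\"unbaum's inequality \cite{Gr}. No such identity holds for intrinsic volumes. The following result takes its place.

\begin{thm}\label{Thm3}
Let $1\leq i<n$, let $K\subset\R^n$ be a convex body, and let $\xi\in S^{n-1}$. Then
\begin{align*}
t\longmapsto\frac{V_i\big(\{x\in K\,|\,\langle x,\xi\rangle=t\}\big)}
{V_i\big(\{x\in K\,|\,\langle x,\xi\rangle\geq t\}\big)^{\frac{4i}{3i+1}}}
\end{align*}
is non-decreasing on the interior of the range of $\langle\cdot,\xi\rangle$ on $K$.
\end{thm}

\begin{rem*}
We prove this for all mixed volumes, and that generality is needed for Theorem \ref{Thm2}.
\end{rem*}

Section 2 contains background and three auxiliary statements. Theorem \ref{Thm3} is proved in Section 3, Theorem \ref{Thm1} in Section 4, and Theorem \ref{Thm2} in Section 5.

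\section{Preliminaries}

The standard facts recalled here can be found in \cite{S}. Let $1\leq j<n$, and fix compact convex sets $C_1,\ldots,C_{n-j}\subset\R^n$. For non-empty compact convex $L$, consider the mixed volume
\begin{align}\label{W}
W(L)=V\big(L[j],C_1,\ldots,C_{n-j}\big),
\end{align}
where $L[j]$ means that $L$ is repeated $j$ times. Mixed volumes are non-negative and continuous, and they are monotone, Minkowski linear and translation invariant in each argument. The functional $W$ is a valuation. By the general Brunn--Minkowski theorem, $W^{1/j}$ is concave with respect to Minkowski combinations.

With $B_2^n$ the Euclidean unit ball and $\kappa_d=\vol_d(B_2^d)$, we write
\begin{align*}
V_i(L_1,\ldots,L_i):=\frac{1}{\kappa_{n-i}}\binom{n}{i}V\big(L_1,\ldots,L_i,B_2^n[n-i]\big),
\end{align*}
so that $V_i(L)=V_i(L[i])$. If $\dim L\leq i$, then $V_i(L)=\vol_i(L)$.

Let $\phi$ be a non-constant affine function whose range on $L$ is $[\alpha,\omega]$. For $t\in[\alpha,\omega]$, we denote the values of $W$ on the section and on the two caps by
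\begin{align}\label{AUD}
\begin{gathered}
A(t)=W\big(L\cap\{\phi=t\}\big),\\
U(t)=W\big(L\cap\{\phi\geq t\}\big),\qquad D(t)=W\big(L\cap\{\phi\leq t\}\big).
\end{gathered}
\end{align}
The valuation property gives
\begin{align}\label{slab}
W\big(L\cap\{s\leq\phi\leq t\}\big)=U(s)+D(t)-W(L),\qquad\alpha\leq s\leq t\leq\omega .
\end{align}
Since $L$ is convex, the $j$th root of (\ref{slab}) is a concave function of the pair $(s,t)$. In particular, $A^{1/j}$, $U^{1/j}$ and $D^{1/j}$ are concave.

The curvature measures of a compact convex set $K$ are defined by the local Steiner formula. For a Borel set $X$, the points within distance $\epsilon$ of $K$ whose nearest point in $K$ lies in $X$ form a set of volume
\begin{align*}
\sum_{i=0}^n\kappa_{n-i}\,\epsilon^{n-i}\,\Phi_i(K,X).
\end{align*}
Each $\Phi_i(K,\cdot)$ is a non-negative measure on $K$ of mass $V_i(K)$. It is locally determined: if two compact convex sets coincide inside an open set, then so do their curvature measures.

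The next proposition is the only property of $g_i(K)$ that we use. Its proof is the usual comparison with a cone, which goes back to \cite{Gr}.

\begin{prop}\label{half}
Let $1\leq i<n$, and let $K\subset\R^n$ be a convex body with $g_i(K)$ at the origin. For every non-zero linear functional $\phi$,
\begin{align*}
V_i\big(K\cap\{\phi\geq0\}\big)\geq\left(\frac{i}{i+1}\right)^iV_i(K)\geq e^{-1}V_i(K).
\end{align*}
\end{prop}

\begin{proof}
Normalize $V_i(K)=1$, and use the notation (\ref{AUD}) with $L=K$ and $W=V_i$. Since $\Phi_i$ is locally determined and non-negative, $\Phi_i(K,\{\phi>t\})\leq U(t)$. Hence
\begin{align}\label{mean}
0=\int_K\phi\,d\Phi_i(K,\cdot)=\alpha+\int_\alpha^\omega\Phi_i\big(K,\{\phi>t\}\big)\,dt
\leq\alpha+\int_\alpha^\omega U(t)\,dt .
\end{align}
If $\alpha=0$, then $U(0)=1$. If $\omega=0$, the same follows from (\ref{mean}) and the continuity of $U$. Otherwise, put $v=U(0)^{1/i}$. By concavity, there is $\lambda\geq0$ such that $U(t)^{1/i}\leq v-\lambda t$ on $[\alpha,\omega]$. If $\lambda=0$, then $v=1$. If $\lambda>0$, the function $v-\lambda t$ takes the value $1$ at $t_1=(v-1)/\lambda$, and $t_1\geq\alpha$. Then (\ref{mean}) yields
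\begin{align*}
0\leq\alpha+(t_1-\alpha)+\int_{t_1}^{v/\lambda}(v-\lambda t)^i\,dt
=\frac1\lambda\left(v-1+\frac{1}{i+1}\right),
\end{align*}
so $v\geq i/(i+1)$.
\end{proof}

We also need the reverse Khovanskii--Teissier inequality of Lehmann and Xiao \cite{LX}; see \cite{JL} for an algebraic proof. It states that nef divisors $a,b,d$ on a smooth complex projective variety of dimension $i$ satisfy
\begin{align}\label{rKT}
(a^i)\,(b^{i-r}\cdot d^{r})\leq\binom{i}{r}(b^{i-r}\cdot a^{r})\,(a^{i-r}\cdot d^{r}),\qquad 1\leq r<i .
\end{align}
The passage to convex bodies is standard, and is used in a similar way in \cite{HX}.

\begin{lem}\label{reverse}
Let $1\leq r<i<n$, and let $M,L,K\subset\R^n$ be non-empty compact convex sets. Then
\begin{align*}
V_i(M)\,V_i\big(L[i-r],K[r]\big)\leq\binom{i}{r}V_i\big(L[i-r],M[r]\big)\,V_i\big(M[i-r],K[r]\big).
\end{align*}
\end{lem}

\begin{proof}
By continuity and homogeneity, we may replace $M,L,K$ and $B_2^n$ with lattice polytopes. They define nef divisors $a,b,d,h$ on a common smooth projective toric variety, and the intersection numbers of these divisors are $n!$ times the corresponding mixed volumes; see Section 5.4 of \cite{Fu}. So we need (\ref{rKT}) with the factor $h^{n-i}$ inserted in each intersection number. Using continuity and homogeneity once more, assume that $h$ is very ample. By Bertini's theorem, $n-i$ general members of its linear system cut out a smooth irreducible subvariety of dimension $i$. Apply (\ref{rKT}) on this subvariety.
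\end{proof}

Our upper bounds come from bodies that are nearly $i$-dimensional.

\begin{lem}\label{flat}
Let $P$ be the orthogonal projection of $\R^n$ onto an $i$-dimensional subspace, let $K\subset\R^n$ be a convex body, and let $c,\delta>0$. Suppose that for each $p\in K$ there are $E\in G(n,k)$ and $x\in K$ with $\vol_i\big(P(K\cap(E+x))\big)\geq\delta$ and
\begin{align*}
\vol_i\big(P(K\cap(E+p))\big)\leq c\,\vol_i\big(P(K\cap(E+x))\big).
\end{align*}
Then $c(n,k,i)\leq c$.
\end{lem}

\begin{proof}
For $\eta>0$, let $T_\eta=P+\eta(I-P)$. Since $V_i$ is uniformly continuous on bounded families of compact convex sets, $V_i(T_\eta L)\to\vol_i(PL)$ as $\eta\to0^+$, uniformly over compact convex $L\subset K$. In the body $T_\eta K$, test the point $T_\eta p$ with the subspace $T_\eta E$, and let $\eta\to0^+$.
\end{proof}

\section{Sections and Caps}

Theorem \ref{Thm3} is the case $W=V_i$ of the following proposition.

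\begin{prop}\label{mono}
Let $W$ be as in (\ref{W}), let $L$ be a non-empty compact convex set, and use the notation (\ref{AUD}). With $\theta=4j/(3j+1)$, we have
\begin{align}\label{monoineq}
A(t)\,U(s)^\theta\geq A(s)\,U(t)^\theta\qquad\mbox{for all}\quad\alpha\leq s\leq t\leq\omega .
\end{align}
\end{prop}

\begin{proof}
Take a decreasing sequence of polytopes which contain $L$ in their interiors and have intersection $L$. Their sections and caps decrease to those of $L$, and so converge in the Hausdorff metric. Also, replace each $C_l$ with $C_l+\epsilon B_2^n$. By continuity, we may thus assume that $L$ is an $n$-dimensional polytope, that each $C_l$ has interior points, and that $\alpha<s\leq t<\omega$. Now $A$, $U$ and $D$ are positive on $(\alpha,\omega)$.

Call $t$ regular if it is not the value of $\phi$ at a vertex of $L$. Projecting $L$ onto planes, we see that the support functions of the two caps are affine in $t$ between consecutive non-regular values. Therefore, $U$, $D$ and $A=U+D-W(L)$ are continuous on $[\alpha,\omega]$, and are polynomials between such values. At regular points, put
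\begin{align*}
\rho=-U'\geq0,\qquad\sigma=D'\geq0,\qquad\mbox{so that}\qquad A'=\sigma-\rho .
\end{align*}
Let $\beta=(j-1)/(4j)$. Since $1-\beta=1/\theta$, we must show that $A^{1-\beta}/U$ is non-decreasing on $(\alpha,\omega)$.

Let $t_*$ be the largest point where $A$ attains its maximum. To the left of $t_*$, the function $A$ is non-decreasing and $U$ is non-increasing, so there is nothing to prove. On $(t_*,\omega)$, the concavity of $A^{1/j}$ implies that the one-sided derivatives of $A$ are negative, and thus $0\leq\sigma<\rho$. On the regular points of this interval, define
\begin{align*}
h:=\left(1-\frac{\sigma}{\rho}\right)A^{-\beta}.
\end{align*}
We claim that $h$ is non-decreasing.

Fix a regular $t\in(t_*,\omega)$. The function $F(s_1,s_2)=U(s_1)+D(s_2)-W(L)$ is smooth and positive near $(t,t)$, and $F^{1/j}$ is concave where $s_1\leq s_2$, by (\ref{slab}). By continuity, the Hessian of $F^{1/j}$ is negative semidefinite at $(t,t)$. As $F(t,t)=A(t)$, this says that
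\begin{align*}
-\rho'x^2+\sigma'y^2\leq\frac{j-1}{j}\cdot\frac{(\sigma y-\rho x)^2}{A}
\qquad\mbox{for all }x,y\in\R .
\end{align*}
Choose $x=\sqrt\sigma$ and $y=\sqrt\rho$. Since $2\sqrt\sigma\leq\sqrt\rho+\sqrt\sigma$, we obtain
\begin{align*}
\sigma'\rho-\rho'\sigma\leq\frac{j-1}{j}\cdot\frac{\rho\,\sigma\,(\sqrt\rho-\sqrt\sigma)^2}{A}
\leq\beta\,\frac{\rho\,(\rho-\sigma)^2}{A}.
\end{align*}
Consequently,
\begin{align*}
A^\beta h'=-\frac{\sigma'\rho-\rho'\sigma}{\rho^2}+\beta\,\frac{(\rho-\sigma)^2}{\rho A}\geq0 .
\end{align*}
At a non-regular point, the concavity of $U^{1/j}$ and $D^{1/j}$ shows that $\rho$ can only jump up and $\sigma$ can only jump down. So $h$ can only jump up, and the claim follows.

By the definition of $h$, we have $(A^{1-\beta})'=-(1-\beta)h\rho$. For regular $t\in(t_*,\omega)$, the claim gives
\begin{align*}
A(t)^{1-\beta}&=A(\omega)^{1-\beta}+(1-\beta)\int_t^\omega h\rho\\
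&\geq A(\omega)^{1-\beta}+(1-\beta)\,h(t)\big(U(t)-U(\omega)\big).
\end{align*}
Moreover, $U(\omega)=A(\omega)\leq A(t)$ and $h(t)\leq A(t)^{-\beta}$, so that $h(t)U(\omega)\leq A(\omega)^{1-\beta}$. Hence $A^{1-\beta}\geq(1-\beta)hU$, and
\begin{align*}
\left(\frac{A^{1-\beta}}{U}\right)'=\frac{\rho}{U^2}\Big(A^{1-\beta}-(1-\beta)hU\Big)\geq0
\end{align*}
at all regular points of $(t_*,\omega)$. This proves (\ref{monoineq}).
\end{proof}

\section{Hyperplane Sections}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Use the notation (\ref{AUD}) with $L=K$, $W=V_i$ and $\phi=\langle\cdot,\xi\rangle$. Replacing $\xi$ with $-\xi$ if necessary, we may assume that $A$ attains its maximum at some $s\leq0$. Let $\theta=4i/(3i+1)$. Propositions \ref{mono} and \ref{half} give
\begin{align*}
\frac{A(0)}{A(s)}\geq\left(\frac{U(0)}{U(s)}\right)^\theta\geq\left(\frac{U(0)}{V_i(K)}\right)^\theta
\geq\left(\frac{i}{i+1}\right)^{i\theta}\geq e^{-4/3},
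\end{align*}
which is (\ref{main1}).

To prove the first bound in (\ref{upper1}), we apply Lemma \ref{flat} to the simplex
\begin{align*}
K=\conv(-e_1,e_1,e_2,\ldots,e_n)
\end{align*}
and the projection $P$ onto the first axis. Given $p\in K$, put $b=p_2+\cdots+p_n$. By symmetry, assume that $p_1\geq0$ and $p_2\leq b/(n-1)$. The section of $K$ by $\{x_2+\cdots+x_n=t\}$ projects onto a segment of length $2(1-t)$. Comparing $t=b$ with $t=0$ gives the ratio $1-b$. The section by $\{x_1-x_2=t\}$ projects onto $[t,(1+t)/2]$. Comparing $t=p_1-p_2$ with $t=-1$ gives a ratio of at most $\frac12\big(1+\frac{b}{n-1}\big)$. For every $b$, the smaller of these two numbers is at most $n/(2n-1)$.

For the second bound, let $\mu=1-4/(e^4-1)$ be the mean of the probability density on $[0,4]$ that is proportional to $e^{-y}$. Define
\begin{align*}
S&=\big\{y\in[0,4]^{i+1}\,\big|\,y_0+\cdots+y_i=(i+1)\mu\big\},\\
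K&=\big\{(y,w)\in S\times\R^{i+1}\,\big|\,0\leq w_l\leq4-y_l\ \mbox{ for }0\leq l\leq i\big\}.
\end{align*}
Identifying the affine hull of $S$ with $\R^i$, we regard $K$ as a convex body in $\R^{2i+1}$. Let $P(y,w)=y$.

Let $f_i$ be the density of a sum of $i$ independent random variables with the above truncated exponential law. Under the uniform measure on $S$, each coordinate $y_l$ has a density on $[0,4]$ proportional to
\begin{align*}
e^{-t}f_i\big((i+1)\mu-t\big).
\end{align*}
By the local central limit theorem for bounded densities, $f_i(i\mu+x)/f_i(i\mu)\to1$ uniformly for $|x|\leq4$. So the density of $y_l$ is a constant multiple of $(1+o(1))e^{-t}$, uniformly on $[0,4]$, as $i\to\infty$.

Fix $0<\tau<1/2$. For $t\in[0,4]$, the section of $K$ by $\{y_l+\tau w_l=t\}$ projects onto
\begin{align*}
\left\{y\in S\ \Big|\ t-\frac{\tau}{1-\tau}(4-t)\leq y_l\leq t\right\}.
\end{align*}
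Every point of $K$ has $y_l\geq\mu$ for some $l$, and so lies on such a section with $\mu\leq t\leq4$. Compare it with the parallel section for $t=4\tau$, whose projection is $\{y\in S\,|\,y_l\leq4\tau\}$. The ratio of the volumes of the two projections is at most
\begin{align*}
(1+o(1))\,\frac{\frac{\tau}{1-\tau}(4-t)\,e^{-t+8\tau}}{4\tau\,e^{-4\tau}}
\leq(1+o(1))\,\frac{e^{12\tau}}{1-\tau}\left(1-\frac\mu4\right)e^{-\mu}.
\end{align*}
Apply Lemma \ref{flat}, let $i\to\infty$, and then let $\tau\to0^+$. We obtain the upper bound $(1-\mu/4)e^{-\mu}=0.3046\ldots$.
\end{proof}

\begin{rem*}
For $i=n-1$, Theorem \ref{Thm1} is a statement about volume. Every hyperplane section through the centre of mass of the boundary has at least $e^{-4/3}$ times the volume of any parallel section.
\end{rem*}

\section{Sections of Higher Codimension}

A section through $g_i(K)$ of higher codimension may have very small $V_i$. We will show that a suitable mixed volume of this section remains large. The following lemma lowers the degree by one for each codimension.

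\begin{lem}\label{lower}
Let $W$ be as in (\ref{W}) with $j\geq2$, let $L$ be a non-empty compact convex set, and let $\phi$ be a linear functional. Then there is a non-empty section $L_t=L\cap\{\phi=t\}$ such that
\begin{align*}
W(L)\leq3j\,V\big(L_t[j-1],L,C_1,\ldots,C_{n-j}\big).
\end{align*}
\end{lem}

\begin{proof}
If $\phi$ is constant on $L$, there is nothing to prove. Otherwise, after an affine change of $\phi$, its range on $L$ is $[-1,1]$. Let $N$ be the maximum over $t$ of the mixed volume on the right. It is attained, by upper semicontinuity.

Choose $z\in L$ with $\phi(z)=1$, and let $-1\leq s\leq t\leq0$. If $x\in L$ and $s\leq\phi(x)\leq t$, then the segment $[x,z]$ meets $L_t$ at a point $y$, and
\begin{align*}
x=y+\frac{t-\phi(x)}{1-t}\,(y-z).
\end{align*}
The coefficient lies in $[0,t-s]$, and $L-z$ contains the origin. Thus
\begin{align*}
L\cap\{s\leq\phi\leq t\}\subset L_t+(t-s)(L-z).
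\end{align*}
By (\ref{slab}) and the expansion of mixed volumes,
\begin{align*}
U(s)-U(t)=W\big(L\cap\{s\leq\phi\leq t\}\big)-W(L_t)\leq jN(t-s)+O\big((t-s)^2\big),
\end{align*}
uniformly in $s$ and $t$. Summing over fine partitions of $[-1,0]$ gives $W(L)-U(0)\leq jN$. In the same way, $W(L)-D(0)\leq jN$. Add these inequalities, and use $U(0)+D(0)=W(L)+W(L_0)$ and $W(L_0)\leq N$. We get $W(L)\leq(2j+1)N\leq3jN$.
\end{proof}

\begin{prop}\label{mixed}
Let $1\leq r<i\leq n-r-1$, and let $K\subset\R^n$ be a convex body with $g_i(K)$ at the origin. For every $E\in G(n,n-r-1)$ and every non-empty section $M=K\cap(E+x_0)$,
\begin{align}\label{mixedineq}
\binom{i}{r}V_i\big((K\cap E)[i-r],M[r]\big)\geq\delta^{4/3}\,V_i(M),
\qquad\mbox{where }\delta=e^{-1}(3i)^{-r}.
\end{align}
\end{prop}

\begin{proof}
We may assume that $x_0\notin E$ and $V_i(M)>0$. Put $j=i-r$ and
\begin{align*}
W(L):=V_i\big(L[j],K[r]\big).
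\end{align*}
This is a positive multiple of a functional of the form (\ref{W}), and $W(K)=V_i(K)$. Choose a linear map $(\pi,\phi):\R^n\to\R^r\times\R$ with kernel $E$, such that $\pi(x_0)=0$ and $\phi(x_0)=-1$. For $(y,s)\in\R^r\times\R$, let
\begin{align*}
K(y,s)=K\cap\{\pi=y,\ \phi\geq s\},
\end{align*}
and let $\Omega$ be the set of pairs $(y,s)$ for which $K(y,s)$ is non-empty and satisfies $W(K(y,s))\geq\delta W(K)$. The set $\Omega$ is convex, by the concavity of $W^{1/j}$. It is closed, by the Blaschke selection theorem and the monotonicity of $W$.

We claim that $(0,0)\in\Omega$. By separation, it is enough to find a point of $\Omega$ in each half-space $\{(y,s)\,|\,\langle a,y\rangle+bs\geq0\}$ with $(a,b)\neq0$. Proposition \ref{half} shows that the cap
\begin{align*}
L=K\cap\{\langle a,\pi\rangle+b\phi\geq0\}
\end{align*}
satisfies $V_i(L)\geq e^{-1}V_i(K)$. Apply Lemma \ref{lower} successively to the $r$ coordinates of $\pi$. Each application lowers the degree by one, loses a factor of at most $3i$, and introduces a reference body contained in $K$, which we may replace with $K$. We obtain $y\in\R^r$ such that $L'=L\cap\{\pi=y\}$ is non-empty and
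\begin{align*}
W(L')\geq(3i)^{-r}V_i(L)\geq\delta W(K).
\end{align*}
Let $s$ be the minimum of $\phi$ on $L'$. Then $L'\subset K(y,s)$, so $(y,s)\in\Omega$. Also, $(y,s)$ is the image of a point of $L$, so $\langle a,y\rangle+bs\geq0$. This proves the claim.

Next, apply Proposition \ref{mono} to the set $K\cap\{\pi=0\}$, the function $\phi$, and the levels $-1$ and $0$. The sections at these levels are $M$ and $K\cap E$. We have $U(0)\geq\delta W(K)$ by the claim, and $U(-1)\leq W(K)$. Since $\theta\leq4/3$, it follows that
\begin{align*}
V_i\big((K\cap E)[j],K[r]\big)\geq\delta^{4/3}\,V_i\big(M[j],K[r]\big).
\end{align*}
Together with Lemma \ref{reverse}, this gives
\begin{align*}
\delta^{4/3}\,V_i(M)\,V_i\big(M[j],K[r]\big)
\leq\binom{i}{r}V_i\big((K\cap E)[j],M[r]\big)\,V_i\big(M[j],K[r]\big).
\end{align*}
Dividing by $V_i(M[j],K[r])\geq V_i(M)>0$, we arrive at (\ref{mixedineq}).
\end{proof}

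\begin{proof}[Proof of Theorem \ref{Thm2}]
Translate $K$ so that $g_i(K)$ is the origin. The point in the theorem is then $p=g(K)/(i+1)$. Let $E\in G(n,k)$, $x_0\in K$ and $M=K\cap(E+x_0)$. By Minkowski's classical inclusion $-(K-g(K))\subset n(K-g(K))$, there is $x_1\in K$ with
\begin{align*}
g(K)=\frac{1}{n+1}\,x_0+\frac{n}{n+1}\,x_1 .
\end{align*}
Put $\epsilon=1/((i+1)(n+1))$. Since $K$ is convex,
\begin{align}\label{inclusion}
K\cap(E+p)\supset\frac{i}{i+1}\,(K\cap E)+\epsilon M+n\epsilon\,x_1 .
\end{align}
If $r=i$, this immediately gives $V_i(K\cap(E+p))\geq\epsilon^rV_i(M)$, which is stronger than the lower bound in (\ref{main2}). If $r<i$, then $r=m-1$ and $k=n-r-1$. Expand $V_i$ of the right side of (\ref{inclusion}) into mixed volumes, and keep only the term of degree $r$ in $M$. Proposition \ref{mixed} yields
\begin{align*}
V_i\big(K\cap(E+p)\big)
&\geq\left(\frac{i}{i+1}\right)^{i-r}\epsilon^r\binom{i}{r}V_i\big((K\cap E)[i-r],M[r]\big)\\
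&\geq e^{-7/3}\big((3i)^{4/3}(i+1)(n+1)\big)^{-r}\,V_i(M).
\end{align*}
As $e^{7/3}<11$ and $(3i)^{4/3}(i+1)\leq9i^3$, the lower bound in (\ref{main2}) follows.

We turn to the upper bound. Let $d=n-i+r$, and let $\Delta\subset\R^d$ be the simplex with vertices
\begin{align*}
v_l=(l,l^2,\ldots,l^d),\qquad l=0,\ldots,d .
\end{align*}
Let $P_0$ be the projection of $\R^d$ onto its first $r$ coordinates. Any $r+1$ of the points $P_0v_l$ are affinely independent. Take
\begin{align*}
K=Q\times\Delta\subset\R^n,\qquad Q=[0,1]^{i-r},
\end{align*}
where $Q$ is a point if $r=i$. Let $P$ be the projection onto the first $i$ coordinates. For $x\in\R^n$, denote by $\lambda_0(x),\ldots,\lambda_d(x)$ the barycentric coordinates of its second component with respect to $\Delta$.

Given $p\in K$, choose a set $J$ of $r+1$ indices such that
\begin{align*}
\lambda:=\sum_{l\in J}\lambda_l(p)\leq\frac{r+1}{d+1},
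\end{align*}
and let $F=\conv\{v_l\,|\,l\in J\}$. The affine map
\begin{align*}
\psi(x)=\Big(\sum_{l\notin J}\lambda_l(x),\ \sum_{l\notin J}\lambda_l(x)\,P_0v_l\Big)\in\R^{r+1}
\end{align*}
vanishes on the $i$-dimensional face $Q\times F$. The kernel of its linear part has dimension at least $n-r-1\geq k$. Since $i\leq k$, this kernel contains a subspace $E\in G(n,k)$ that is parallel to $Q\times F$.

One section parallel to $E$ contains $Q\times F$, so its projection has volume at least $\vol_r(P_0F)$. This number is positive, and there are only finitely many choices of $F$. On the other hand, $\psi$ is constant on $E+p$. Therefore, $P(K\cap(E+p))$ is contained in a translate of $Q\times\lambda P_0F$, and has volume at most $\lambda^r\vol_r(P_0F)$. Lemma \ref{flat} now gives
\begin{align*}
c(n,k,i)\leq\left(\frac{r+1}{d+1}\right)^r=\left(\frac{r+1}{n-i+r+1}\right)^r .
\end{align*}

Finally, if $m>i$, then $r=i$, and this upper bound equals the constant in the inequality (\ref{SY}) of Stephen and Yaskin. This proves (\ref{exact}).
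\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMY} D. Alonso-Guti\'errez, F. Mar\'in Sola, J. Mart\'in Go\~ni, and J. Yepes Nicol\'as, \emph{A general functional version of Gr\"unbaum's inequality}, J. Math. Anal. Appl. (2025).

\bibitem{F} M. Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. (Basel) \textbf{69} (1997), 515--522.

\bibitem{Fu} W. Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies, vol. 131, Princeton University Press, 1993.

\bibitem{Gr} B. Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{HX} J. Hu and J. Xiao, \emph{Intersection theoretic inequalities via Lorentzian polynomials}, Math. Ann. (2024), arXiv:2304.04191.

\bibitem{JL} C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. (2023), arXiv:2112.02847.

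\bibitem{LX} B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), arXiv:1607.06161.

\bibitem{LY} B. Letwin and V. Yaskin, \emph{A generalization of Gr\"unbaum's inequality}, arXiv:2410.04741.

\bibitem{MM} E. Makai, Jr. and H. Martini, \emph{The cross-section body, plane sections of convex bodies and approximation of convex bodies, I}, Geom. Dedicata \textbf{63} (1996), 267--296.

\bibitem{MRTY} S. Myroshnychenko, D. Ryabogin, K. Tatarko, and V. Yaskin, \emph{The sharp bound on the distance between the centers of mass of a convex body and its boundary}, arXiv:2611.11635.

\bibitem{MSZ} S. Myroshnychenko, M. Stephen, and N. Zhang, \emph{Gr\"unbaum's inequality for sections}, J. Funct. Anal. \textbf{275} (2018), 2516--2537.

\bibitem{S} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

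\bibitem{SY} M. Stephen and V. Yaskin, \emph{Applications of Gr\"unbaum-type inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6755--6769.

\end{thebibliography}

\end{document}
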